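\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Wavelets and operator-valued Hardy spaces]{A direct proof of the wavelet characterization of operator-valued Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yin proved that the operator-valued Hardy and BMO spaces defined by a wavelet basis coincide with those of Mei. We give a short proof for all $1\le p<\infty$ and for BMO, which uses no duality or interpolation theorem for these spaces. Schur's test shows that the wavelet and Poisson $g_\lambda^*$-functions are comparable pointwise, and a telescoping inequality for resolvents compares each of them with its square function.
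\end{abstract}

\maketitle

\section{Introduction}

This paper compares two constructions of Hardy spaces of functions with values in a noncommutative $L_p$-space. The first is due to Mei \cite{Mei}. Guided by the martingale inequalities of Pisier and Xu \cite{PX97}, he defined the column space $H_p^c(\R,\M)$ by the Lusin area integral of the Poisson extension, and $BMO^c(\R,\M)$ by mean oscillation.

The second is due to Hong and Yin \cite{HY} and starts from Meyer's wavelets \cite{Mey}. Let $\D$ be the family of dyadic intervals, let $c_I$ be the center of $I$, and put
\[
w_I(x)=|I|^{-1/2}\,w\Big(\frac{x-c_I}{|I|}\Big).
\]
We assume only that $w$ is a Schwartz function for which $(w_I)_{I\in\D}$ is an orthonormal basis of $L_2(\R)$. As is well known, such a function has mean zero. The coefficients $\la f,w_I\ra$ define spaces $\mathcal H_p^c$ and $\BMO^c$, and the main theorem of \cite{HY} states that
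\begin{equation}\label{main}
\mathcal H_p^c(\R,\M)=H_p^c(\R,\M)\quad(1\le p<\infty),\qquad
\BMO^c(\R,\M)=BMO^c(\R,\M),
\end{equation}
and likewise for the row and mixture spaces.

In \cite{HY} only the two BMO norms are compared directly. The Hardy spaces are reached by proving duality and interpolation theorems for the wavelet spaces, with the help of an auxiliary scale $L_p\mathcal{MO}$, and then invoking the corresponding theorems of Mei. Duality is also the basis of the square function characterizations of Xia, Xiong and Xu \cite{XXX} and of the theory on spaces of homogeneous type in \cite{FHW}. It takes the place of pointwise maximal functions, which do not exist for operators. Wavelet characterizations are also the subject of \cite{HWW}, which we have not been able to consult.

Our observation is that the square of a $g_\lambda^*$-function can replace the maximal function. Call it $K$, and let $V_k$ be the squared square function truncated to scales above $2^{-k}$. Then, in the operator order,
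\[
V_k(y)\lesssim(1+2^k|x-y|)^\lambda K(x).
\]
This inequality may be raised to the power $\frac p2-1$ when $p\le2$, and one computation then bounds $K$ in $L_{p/2}$, including at $p=1$. For $p>2$ the bound follows from the dual Doob inequality, of which we include a short proof. What remains of \eqref{main}, for Hardy and BMO spaces alike, is one weighted $L_2$ estimate with no noncommutative content.

Several ingredients are borrowed. The displayed inequality imitates Peetre's maximal function \cite{Pee}. Telescoping against powers of truncated square functions goes back, for operators, to \cite{PX97,Jun,JX}, and is used in \cite{Mei,BCPY,HY}. The nearest martingale relative of our argument for $p<2$ is the reverse dual Doob inequality for exponents below one; see \cite{SZ}. The weighted estimate is a Schur test of Forelli--Rudin type \cite{FR}, close in spirit to Jaffard's two-microlocal wavelet estimates \cite{Jaf}. For BMO we use Garsia's norm \cite[Chapter VI]{Gar}.

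Section 2 contains the definitions. Section 3 compares square functions with $g_\lambda^*$-functions, and Section 4 proves the weighted estimate. In Section 5 we deduce \eqref{main} and the completely unconditional basis of \cite{HY}. We write $a\lesssim b$ for $a\le cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. The constant $c$ may depend on $w$ and on the exponents, but never on $\M$ or on the functions involved.

\section{Preliminaries}

\subsection{Noncommutative $L_p$-spaces}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $S_\M$ be the span of its positive elements with support of finite trace. We give $\N=L_\infty(\R)\bar\otimes\M$ the trace $\tr=\tau\int$, and write $|x|^2=x^*x$ and $\|x\|_q=(\tr|x|^q)^{1/q}$ for $q>0$. A finite sequence $g=(g_k)$ is regarded as a column, so that $|g|^2=\sum|g_k|^2$ and $\|g\|_q=\||g|\|_q$.

We use H\"older's inequality and $L_p$-duality for columns (see \cite{PX03}), the inequality $|\int g\,d\mu|^2\le\int|g|^2d\mu$ for a probability measure $\mu$, and the following standard facts. If $0\le x\le y$, then $\|x\|_q\le\|y\|_q$ for all $q>0$, and
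\begin{equation}\label{LH}
x^\theta\le y^\theta,\qquad(\e+y)^{-\theta}\le(\e+x)^{-\theta}\qquad(0<\theta\le1,\ \e>0).
\end{equation}

\subsection{Hardy spaces}
Points of the upper half-plane $\HH$ are written $z=y+it$ and $\zeta=\eta+is$, and $\sigma$ is area measure. Let $Pf$ be the Poisson integral of $f$, and $|\nabla Pf|^2=|\partial_yPf|^2+|\partial_tPf|^2$. For $f\in L_2(\N)$, the wavelet, Lusin and Littlewood--Paley square functions are given by
\begin{gather*}
S_c(f)^2(x)=\sum_{I\in\D}\frac{|\la f,w_I\ra|^2}{|I|}\one_I(x),\\
A_c(f)^2(x)=\int_{|y-x|<t}|\nabla Pf|^2\,d\sigma,\qquad
G_c(f)^2(x)=\int_0^\infty|\nabla Pf(x+it)|^2\,t\,dt.
\end{gather*}
Let $1\le p<\infty$. The space $\mathcal H_p^c(\R,\M)$ is the completion of the set of $f\in S_\N$ for which the norm $\|S_c(f)\|_p$ is finite. Mei's space $H_p^c(\R,\M)$ is the completion of the set of $S_\M$-valued simple functions for which the norm $\|A_c(f)\|_p$ is finite. Row spaces are obtained by replacing $f$ with $f^*$. The mixture spaces $\mathcal H_p$ and $H_p$ are the sums of the column and row spaces if $p<2$, and their intersections if $p\ge2$.

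It is convenient to encode $f$ by two positive functions on $\HH$. The squares $Q_I=I\times[|I|,2|I|)$, $I\in\D$, partition $\HH$. Put
\begin{equation}\label{densities}
F_f(z)=t\,|\nabla Pf(z)|^2,\qquad
W_f(z)=\sum_{I\in\D}\frac{|\la f,w_I\ra|^2}{|I|^2}\one_{Q_I}(z).
\end{equation}
By Plancherel's formula and orthonormality,
\begin{equation}\label{planch}
2\int_\HH F_f\,d\sigma=\int_\R|f|^2=\int_\HH W_f\,d\sigma.
\end{equation}
We use the same notation for functions with values in a Hilbert space, in which case $|\cdot|$ is the norm.

\subsection{BMO spaces}
For $\varphi\in L_\infty(\M;L_2^c(\R,\frac{dx}{1+x^2}))$ set
\[
\|\varphi\|_{\BMO^c}^2=\sup_{J\in\D}\Big\|\frac1{|J|}\sum_{I\subset J}|\la\varphi,w_I\ra|^2\Big\|_\M,\qquad
\|\varphi\|_{BMO^c}^2=\sup_J\Big\|\frac1{|J|}\int_J|\varphi-\varphi_J|^2\Big\|_\M.
\]
The second supremum is over all intervals, and $\varphi_J$ is the mean of $\varphi$ on $J$. Each space consists of the $\varphi$ of finite norm, modulo constants. Row spaces are defined by taking adjoints, and $\BMO$ and $BMO$ are the intersections of the column and row spaces.

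\section{Square functions and $g_\lambda^*$-functions}

Fix $\lambda>1$. To a positive integrable function $F:\HH\to L_1(\M)$ we attach its vertical, conical and $g_\lambda^*$ integrals
\begin{gather*}
\mathcal VF(x)=\int_0^\infty F(x+it)\,dt,\qquad
\mathcal CF(x)=\int_{|y-x|<t}F(z)\,\frac{d\sigma}t,\\
\mathcal KF(x)=\int_\HH\Big(\frac t{|z-x|}\Big)^\lambda F(z)\,\frac{d\sigma}t.
\end{gather*}
By Fubini's theorem all three lie in $L_1(\N)$, with comparable norms.

\begin{theorem}\label{aperture}
Suppose that
\begin{equation}\label{submean}
F(z)\lesssim\frac1{t^2}\int_{|\zeta-z|<t/2}F(\zeta)\,d\sigma(\zeta)\qquad(z\in\HH).
\end{equation}
Then $\|\mathcal VF\|_q\simeq\|\mathcal CF\|_q\simeq\|\mathcal KF\|_q$ for $1/\lambda<q<\infty$.
\end{theorem}

The proof rests on the following telescoping lemma.

\begin{lemma}\label{telescope}
Let $x_k\ge0$ with $X=\sum_kx_k\in L_1(\N)$, and put $X_k=\sum_{j\le k}x_j$. Then for $s,\e>0$ and $0<q<1$,
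\begin{gather}
\sum_k(s+X_k)^{-1}x_k(s+X_k)^{-1}\le s^{-1}X(s+X)^{-1},\label{T1}\\
\sum_k\tr\big[(\e+X_k)^{q-1}x_k\big]\lesssim\tr X^q.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
Let $R_k=(s+X_k)^{-1}$. Expanding both sides shows that
\[
R_{k-1}-R_k-R_kx_kR_k=(R_{k-1}-R_k)(s+X_{k-1})(R_{k-1}-R_k)\ge0.
\]
So the sum in \eqref{T1} is at most $s^{-1}-(s+X)^{-1}=s^{-1}X(s+X)^{-1}$. To obtain \eqref{T2}, take the trace in \eqref{T1} and integrate against $s^q\,ds$, noting that for a scalar $u\ge0$,
\[
(\e+u)^{q-1}\lesssim\int_0^\infty\frac{s^q\,ds}{(s+u)^2},\qquad
\int_0^\infty\frac{u\,s^{q-1}\,ds}{s+u}\simeq u^q.\qedhere
\]
\end{proof}

For $q>1$, and only then, we also need Junge's dual Doob inequality \cite{Jun}. To keep the paper self-contained we derive it from Lemma \ref{telescope}. The first half of the proof establishes the Stein inequality of \cite{PX97}, and the second half follows Junge's argument.

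\begin{lemma}\label{doob}
Let $\E_k$ be trace preserving conditional expectations onto von Neumann subalgebras $\N_1\subset\dots\subset\N_n$ of $\N$. If $1<q<\infty$ and $0\le v_k\in L_1(\N)\cap L_q(\N)$, then $\|\sum\E_kv_k\|_q\lesssim\|\sum v_k\|_q$.
\end{lemma}

\begin{proof}
Let $r\in(1,2)$ be the index conjugate to $2q$, and let $g=(g_k)$ be a column with entries in $S_\N$. Put $b_k=\E_kg_k$, $X_k=\sum_{j\le k}|b_j|^2$ and $X=X_n$.

We first show that $\|b\|_r\lesssim\|g\|_r$. For $s>0$ set
\[
h_k=b_k(s^2+X_k)^{-1}\in\N_k,\qquad N=\tr\big[X(s^2+X)^{-1}\big]<\infty.
\]
By \eqref{T1}, $\|h\|_\infty\le1/s$ and $\|h\|_2\le\sqrt N/s$. Let $e=\one_{(s,\infty)}(|g|)$. Using \eqref{LH} and then splitting $g=ge+g(1-e)$, we get
\[
N\le\sum\tr(h_k^*b_k)=\sum\tr(h_k^*g_k)\le s^{-1}\|ge\|_1+s^{-1}\sqrt N\,\|g(1-e)\|_2.
\]
Hence $N\le2s^{-1}\tr(|g|e)+s^{-2}\tr(|g|^2(1-e))$. Integrating against $s^{r-1}ds$ gives
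\[
\tr X^{r/2}\int_0^\infty\frac{s^{r-1}ds}{1+s^2}\le\Big(\frac2{r-1}+\frac1{2-r}\Big)\tr|g|^r,
\]
as claimed.

Now let $a_k=(\E_kv_k)^{1/2}$ and $Y_k=(\e+X_k)^{1-r/2}$. Both are $\N_k$-measurable, and $Y_k\le Y_n$ by \eqref{LH}. The Cauchy--Schwarz inequality and \eqref{T2} yield
\begin{align*}
\Big|\sum\tr(g_k^*a_k)\Big|^2=\Big|\sum\tr(b_k^*a_k)\Big|^2
&\le\sum\tr(Y_k^{-1}|b_k|^2)\cdot\sum\tr(Y_kv_k)\\
&\lesssim\|b\|_r^r\,\tr\Big(Y_n\sum v_k\Big).
\end{align*}
As $\e\to0$, the last trace tends to $\tr(X^{1-r/2}\sum v_k)$, which is at most $\|b\|_r^{2-r}\|\sum v_k\|_q$ by H\"older's inequality. Taking the supremum over $\|g\|_r\le1$, we obtain $\|\sum\E_kv_k\|_q=\|a\|_{2q}^2\lesssim\|\sum v_k\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aperture}]
Write $V=\mathcal VF$ and $K=\mathcal KF$. For $k\in\mathbb Z$ put
\[
v_k(y)=\int_{2^{-k}}^{2^{-k+1}}F(y+it)\,dt,\qquad V_k=\sum_{j\le k}v_j,\qquad
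\phi_k(x)=\frac{2^k}{(1+2^k|x|)^\lambda}.
\]
The definition of $K$ gives
\begin{equation}\label{upper}
K\lesssim\sum_k\phi_k*v_k.
\end{equation}
If $|\zeta-z|<t/2$, then $|\eta-y|<s$ and $2s/3<t<2s$. So integrating \eqref{submean} over $t>2^{-k}$ gives
\[
V_k(y)\lesssim\int_{|\eta-y|<s,\ s>2^{-k-1}}F(\zeta)\,\frac{d\sigma(\zeta)}s.
\]
In particular $V\lesssim\mathcal CF\lesssim K$, and it remains to prove that $\|K\|_q\lesssim\|V\|_q$. We may assume that $\|V\|_q<\infty$ and $q\ne1$. On the last domain of integration we have $|\zeta-x|\le2s(1+2^k|x-y|)$ for every $x\in\R$. Therefore
\begin{equation}\label{peetre}
V_k(y)\lesssim(1+2^k|x-y|)^\lambda K(x).
\end{equation}

Case 1: $q<1$. By \eqref{peetre} and \eqref{LH}, uniformly in $\e>0$,
\[
(\e+K(x))^{q-1}\lesssim(1+2^k|x-y|)^{\lambda(1-q)}(\e+V_k(y))^{q-1}.
\]
We apply \eqref{upper}, then this inequality, then the condition $\lambda q>1$, and finally \eqref{T2}:
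\begin{align*}
\tr\big[(\e+K)^{q-1}K\big]
&\lesssim\sum_k\iint\phi_k(x-y)\,\tau\big[(\e+K(x))^{q-1}v_k(y)\big]\,dx\,dy\\
&\lesssim\sum_k\iint\frac{2^k\,\tau\big[(\e+V_k(y))^{q-1}v_k(y)\big]}{(1+2^k|x-y|)^{\lambda q}}\,dx\,dy\\
&\lesssim\sum_k\tr\big[(\e+V_k)^{q-1}v_k\big]\lesssim\tr V^q.
\end{align*}
The left side increases to $\tr K^q$ as $\e\to0$.

Case 2: $q>1$. We average over dyadic grids, a familiar device (see \cite{GJ}). Let $\E_k^\theta$ be the conditional expectation for the partition into the intervals $\theta+I$, where $I\in\D$ and $|I|=2^{-k}$. The mean of $\E_k^\theta$ over $\theta\in[0,L]$, for any multiple $L$ of $2^{-k}$, is convolution with $\Lambda_k(x)=2^k(1-2^k|x|)_+$. Apply Lemma \ref{doob} to $(\E_{k-m}^\theta)_{|k|\le n}$, average over $\theta\in[0,2^{n+m}]$, and let $n\to\infty$. This gives
\[
\Big\|\sum_k\Lambda_{k-m}*v_k\Big\|_q\lesssim\|V\|_q
\]
uniformly in $m\ge0$. Since $\phi_k\lesssim\sum_{m\ge0}2^{-m(\lambda-1)}\Lambda_{k-m}$, the result follows from \eqref{upper}.
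\end{proof}

\section{A weighted estimate}

We now compare the two functions in \eqref{densities}. No operators are involved in this section.

\begin{lemma}\label{weighted}
Let $0\le\alpha<3/2$ and $0\le\lambda<5/2$. For $a\in\HH\cup\R$ put $\omega(z)=t^\alpha|z-\bar a|^{-\lambda}$. Then for every square integrable $f$ with values in a Hilbert space,
\[
\int_\HH\omega F_f\,d\sigma\simeq\int_\HH\omega W_f\,d\sigma,
\]
with constants independent of $a$.
\end{lemma}

\begin{proof}
Step 1: reduction to a positive operator. Each partial derivative of $Pw$ is a linear combination of
\[
\int_0^\infty\xi\,\widehat w(\xi)e^{iz\xi}\,d\xi\quad\text{and}\quad
\int_0^\infty\xi\,\widehat w(-\xi)e^{-i\bar z\xi}\,d\xi.
\]
These integrals are bounded on $\HH$. Since $\xi\widehat w(\pm\xi)$ has a double zero at the origin, three integrations by parts show that they are also $O(|z|^{-3})$. Thus $|\nabla Pw(z)|\lesssim|z+i|^{-3}$, and by scaling
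\begin{equation}\label{kernel}
|\nabla Pw_I(z)|\lesssim\frac{|I|^{3/2}}{|z-c_I+i|I||^3}\simeq\frac{|I|^{3/2}}{|z-\bar\zeta|^3}\qquad(z\in\HH,\ \zeta\in Q_I).
\end{equation}
The wavelet expansion of $f$ and the polarized form of \eqref{planch} give
\[
\nabla Pf(z)=\sum_I\la f,w_I\ra\nabla Pw_I(z),\qquad
\la f,w_I\ra=2\int_\HH\nabla Pf\cdot\overline{\nabla Pw_I}\;t\,d\sigma.
\]
Put $U_1=|\nabla Pf|$ and $U_2=\sum_I|I|^{-3/2}|\la f,w_I\ra|\one_{Q_I}$, so that $F_f=tU_1^2$ and $W_f\simeq tU_2^2$. By \eqref{kernel}, the two formulas imply
\[
U_1\lesssim TU_2,\qquad U_2\lesssim TU_1,\qquad\text{where}\quad
Tg(z)=\int_\HH\frac{g(\zeta)}{|z-\bar\zeta|^3}\,s\,d\sigma(\zeta).
\]
It therefore suffices to show that $T$ is bounded on $L_2(\omega t\,d\sigma)$.

Step 2: Schur's test. Integrating first in $\eta$, we find
\begin{equation}\label{power}
T(t^{-\beta})\simeq\int_0^\infty\frac{s^{1-\beta}\,ds}{(s+t)^2}\simeq t^{-\beta}\qquad(0<\beta<2).
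\end{equation}
So $h=t^{-\alpha-1/2}$ satisfies $Th\lesssim h$. We claim that $h\omega=t^{-1/2}|z-\bar a|^{-\lambda}$ satisfies $T(h\omega)\lesssim h\omega$ as well. Fix $z$ and let $\rho=|z-\bar a|\ge t$. By \eqref{power}, the region $|\zeta-\bar a|\ge\rho/2$ contributes at most $ct^{-1/2}\rho^{-\lambda}$ to $T(h\omega)(z)$. In the remaining region $|z-\bar\zeta|\ge|z-\zeta|\ge\rho/2$ and $s\le|\zeta-\bar a|$, so its contribution is at most
\[
c\rho^{-3}\int_{|\zeta-\bar a|<\rho}|\zeta-\bar a|^{1/2-\lambda}\,d\sigma(\zeta)\simeq\rho^{-1/2-\lambda}\le t^{-1/2}\rho^{-\lambda}.
\]
This proves the claim. For $g\ge0$, the Cauchy--Schwarz inequality gives $(Tg)^2\le Th\cdot T(g^2/h)$. As $T$ is symmetric with respect to $t\,d\sigma$,
\[
\int(Tg)^2\omega t\,d\sigma\lesssim\int h\omega\,T(g^2/h)\,t\,d\sigma
=\int T(h\omega)\,\frac{g^2}h\,t\,d\sigma\lesssim\int g^2\omega t\,d\sigma.\qedhere
\]
\end{proof}

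\section{Identification with Mei's spaces}

We begin with BMO, for which only Lemma \ref{weighted} is needed.

\begin{theorem}\label{bmo}
$\BMO^c(\R,\M)=BMO^c(\R,\M)$ with equivalent norms. The same is true of the row spaces, and of $\BMO(\R,\M)$ and $BMO(\R,\M)$.
\end{theorem}

\begin{proof}
Let $\M$ act on the Hilbert space $H$. Each of the two column norms of $\varphi$ is the supremum, over unit vectors $e\in H$, of the corresponding norm of the $H$-valued function $\varphi e$. So we may assume that $\varphi$ belongs to $\mathsf R=L_2(\R,\frac{dx}{1+x^2};H)$. For $a\in\HH$ let $\omega_a(z)=\operatorname{Im}a\,/\,|z-\bar a|^2$, which on $\R$ is $\pi$ times the Poisson kernel. We claim that
\begin{equation}\label{garsia}
\int_\R|\varphi-P\varphi(a)|^2\omega_a\,dx\simeq\int_\HH\omega_aF_\varphi\,d\sigma\simeq\int_\HH\omega_aW_\varphi\,d\sigma.
\end{equation}
Map $\HH$ onto the unit disc by $v=(z-a)/(z-\bar a)$, so that $1-|v|^2=4t\omega_a(z)$. Let $\gamma_n$ be the Fourier coefficients of $\varphi$ transferred to the circle. By conformal invariance, the first two integrals are constant multiples of $\sum_{n\ne0}|\gamma_n|^2$ and $\sum_n\frac{|n|}{|n|+1}|\gamma_n|^2$. This proves the first equivalence, and shows that these two quadratic forms are continuous on $\mathsf R$.

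On the dense subspace $L_2(\R;H)$ of $\mathsf R$, the second equivalence is Lemma \ref{weighted} with $\alpha=0$ and $\lambda=2$. Each $\la\varphi,w_I\ra$ is continuous on $\mathsf R$, so by Fatou's lemma the third form is dominated by the second on all of $\mathsf R$. Hence it is continuous too, and \eqref{garsia} follows by density.

It remains to take the supremum over $a$. Let $J$ be the interval with center $\operatorname{Re}a$ and length $\operatorname{Im}a$, and write $B(J)=J\times[0,2|J|)$. On $\HH\cup\R$ we have
\begin{equation}\label{boxes}
\frac{\one_{B(J)}}{|J|}\lesssim\omega_a\lesssim\sum_{m\ge0}2^{-m}\,\frac{\one_{B(2^mJ)}}{|2^mJ|}.
\end{equation}
If $J$ is dyadic, then $\int_{B(J)}W_\varphi\,d\sigma=\sum_{I\subset J}|\la\varphi,w_I\ra|^2$. An arbitrary box $B(J)$ is covered by two dyadic boxes of comparable size. So \eqref{boxes} shows that the supremum of the right side of \eqref{garsia} is equivalent to $\|\varphi\|_{\BMO^c}^2$.

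For the left side, recall that the constants $P\varphi(a)$ and $\varphi_J$ minimize $\int_\R|\varphi-\xi|^2\omega_a$ and $\int_J|\varphi-\xi|^2$ over $\xi\in H$. Recall also that $|\varphi_{2^mJ}-\varphi_J|\le\sqrt2\,m\|\varphi\|_{BMO^c}$. Thus \eqref{boxes} gives
\[
\frac1{|J|}\int_J|\varphi-\varphi_J|^2\lesssim\int_\R|\varphi-P\varphi(a)|^2\omega_a\,dx
\lesssim\sum_{m\ge0}2^{-m}(1+m)^2\,\|\varphi\|_{BMO^c}^2,
\]
and the supremum is equivalent to $\|\varphi\|_{BMO^c}^2$. The other assertions follow by taking adjoints and intersections.
\end{proof}

\begin{theorem}\label{hardy}
Let $1\le p<\infty$. For every $f\in L_2(\N)$,
\begin{equation}\label{three}
\|S_c(f)\|_p\simeq\|A_c(f)\|_p\simeq\|G_c(f)\|_p,
\end{equation}
where infinite values are allowed. Consequently $\mathcal H_p^c(\R,\M)=H_p^c(\R,\M)$ with equivalent norms, and the same is true of the row and mixture spaces.
\end{theorem}

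\begin{proof}
Take $\lambda=9/4$ and $q=p/2$, so that $q>1/\lambda$. By definition,
\[
S_c(f)^2=\mathcal VW_f,\qquad A_c(f)^2=\mathcal CF_f,\qquad G_c(f)^2=\mathcal VF_f.
\]
Both $F_f$ and $W_f$ are integrable by \eqref{planch}, and both satisfy \eqref{submean}. For $F_f$ this follows from the mean value property of $\nabla Pf$. For $W_f$ it holds because, when $z\in Q_I$, the disc $|\zeta-z|<t/2$ covers a fixed proportion of $Q_I$. Theorem \ref{aperture} now gives
\[
\|S_c(f)\|_p^2\simeq\|\mathcal KW_f\|_q,\qquad
\|A_c(f)\|_p^2\simeq\|G_c(f)\|_p^2\simeq\|\mathcal KF_f\|_q.
\]
For $m\in\M$, apply Lemma \ref{weighted} with $\alpha=5/4$ and $a=x$ to the $L_2(\M)$-valued function $fm$. The result is
\[
\tau\big(m^*\,\mathcal KF_f(x)\,m\big)\simeq\tau\big(m^*\,\mathcal KW_f(x)\,m\big).
\]
Since $m$ is arbitrary, $\mathcal KF_f\simeq\mathcal KW_f$ in the operator order. This proves \eqref{three}.

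To identify the completions, let $E$ be the space of $f\in L_2(\N)$ for which the norms \eqref{three} are finite. Mei's test functions are among those of Hong and Yin, which lie in $E$. So it suffices to see that Mei's test functions are dense in $E$. Truncations of a column converge in $L_p$, so each $f\in E$ is a limit of finite sums of terms $\la f,w_I\ra w_I$, with $\la f,w_I\ra\in L_p(\M)$. For scalar $g$ we have $\|A_c(mg)\|_p=\|m\|_p\|A_c(g)\|_p$. We may therefore approximate each coefficient by elements of $S_\M$, and each $w_I$ by scalar simple functions of finite norm. The latter are dense in the classical space $H_1(\R)$, and in $L_p(\R)$ for $p>1$, spaces on which the scalar area integral gives an equivalent norm (see \cite{Ste}).

Taking adjoints gives the row case. Both identifications extend the identity map on functions, so they pass to sums and intersections.
\end{proof}

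\begin{remark}
Since $\lambda$ may be arbitrarily large in Theorem \ref{aperture}, the equivalence $\|A_c(f)\|_p\simeq\|G_c(f)\|_p$ on $L_2(\N)$ holds for all $0<p<\infty$. The proof above gives all of \eqref{three} for $p>8/9$. As is pointed out in \cite{XXX}, the duality method does not reach $p<1$.
\end{remark}

Finally we recover the application given in \cite{HY}, by the same argument. Let $S_1$ be the trace class.

\begin{corollary}
Give $H_1(\R)$ the operator space structure determined by $S_1(H_1(\R))=H_1(\R,B(\ell_2))$. Then $(w_I)_{I\in\D}$ is a completely unconditional basis of $H_1(\R)$.
\end{corollary}

\begin{proof}
Let $\e_I\in\{-1,0,1\}$ be finitely supported. The map $f\mapsto\sum_I\e_I\la f,w_I\ra w_I$ does not increase $S_c(f)^2$. Nor does it increase the square of the row square function built from the wavelet $\bar w$, which equals $w$ in Meyer's construction. By Theorem \ref{hardy}, these maps are uniformly bounded on $H_1^c(\R,B(\ell_2))$ and on $H_1^r(\R,B(\ell_2))$, and hence on their sum. So their completely bounded norms on $H_1(\R)$ are uniformly bounded. The $w_I$ span a dense subspace by the proof of Theorem \ref{hardy}.
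\end{proof}

\end{document}
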